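\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}

\title{Sharp increasing stability for electromagnetic inverse source problems in anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of sources in the Maxwell system from boundary data at wave numbers in $(0,K)$. The medium is anisotropic and Lipschitz, and it may trap rays. We characterize the invisible sources and prove increasing stability without assuming any relation between the permittivity and the permeability. If these tensors are proportional, a divergence-free source in the unit ball of $H^s$ with data of size $\delta=e^{-\cE}$ has $L^2$ norm at most $C\delta+C(K+\cE/\ln(e+\cE/K))^{-s}$. In a homogeneous medium this bound is attained, up to a constant, for all $K\ge 1$ and $\delta\le 1$. For general tensors the power of $\cE$ is halved, and a smooth medium shows that this loss is necessary. The stability proofs use the energy flux, divided differences in the wave number and Carleman estimates. The example rests on quasimodes of frequency $\omega$ with error $\exp(-\omega^{2-o(1)})$.
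\end{abstract}

\section{Introduction}

This paper concerns the determination of electric and magnetic currents in a bounded domain from the field they produce on its boundary. The problem arises in antenna design and in medical imaging. One wave number does not determine the currents. An interval $(0,K)$ of wave numbers restores uniqueness for divergence-free currents, and stability is expected to improve as $K$ grows. Our aim is to find the rate of this improvement and its dependence on the medium.

Let $\Omega\subset\R^3$ be a bounded domain with $C^2$ boundary, outer unit normal $\nu$ and connected exterior. We write $\|\cdot\|_{(s)}(D)$ for the norm of $H^s(D)$ and omit $D$ when it is the whole space. Consider the system
\begin{equation}\label{max}
\curl E-i\omega\mu H=J_\mu,\qquad \curl H+i\omega\ep E=J_\ep\qquad\text{in }\R^3,
\end{equation}
where $\omega>0$ and $E,H\in H_{loc}(\curl,\R^3)$, with the Silver--M\"uller condition
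\begin{equation}\label{rad}
\lim_{|x|\to\infty}\big(\sqrt{\mu_0}\,H\times x-|x|\sqrt{\ep_0}\,E\big)=0 .
\end{equation}
Throughout, $\ep$ and $\mu$ are real symmetric positive definite matrices, Lipschitz on $\R^3$, and equal to $\ep_0I$ and $\mu_0I$ outside $\Omega$, where $\ep_0,\mu_0$ are constants. The source $J=(J_\ep,J_\mu)\in L^2(\R^3)^6$ has support in $\Omega$. We call it \emph{admissible} if it is real valued and $\dv J_\ep=\dv J_\mu=0$. Positive constants $C,c$ may depend on $\Omega,\ep,\mu$ and on $\alpha,s$ below. They do not depend on $K$, $\delta$, $M$ or $J$.

Our first result identifies the sources that cannot be seen.

\begin{theorem}\label{thm1}
Let $\Gamma\subset\partial\Omega$ be nonempty and open, and let $\mathcal W\subset(0,K]$ be an infinite set. Problem \eqref{max}, \eqref{rad} has a solution with $E\times\nu=H\times\nu=0$ on $\Gamma$ for every $\omega\in\mathcal W$ if and only if
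\[
\curl(\ep^{-1}J_\ep)=\curl(\mu^{-1}J_\mu)=0 .
\]
In particular, these boundary data determine a divergence-free source uniquely.
\end{theorem}

Isakov and Wang \cite[Theorem 1.1]{IW} proved the last statement for an interval $\mathcal W$ and $C^2$ coefficients satisfying
\begin{equation}\label{structure}
\ep(x)=\lambda(x)\mu(x)\quad\text{with a scalar function }\lambda .
\end{equation}
This condition holds in every isotropic medium.

For stability, fix $\alpha\in L^\infty(\partial\Omega)$ with $\alpha\ge c>0$ and let $H_\tau=H-(H\cdot\nu)\nu$. We measure the data by
\[
\delta_0^2=\int_0^K\|E\times\nu-\alpha H_\tau\|_{(0)}^2(\partial\Omega)\,d\omega,\quad
\delta_1^2=\int_0^K\|E\times\nu\|_{(1)}^2(\partial\Omega)\,d\omega,\quad
\delta_2^2=\int_0^K\|E\times\nu\|_{(0)}^2(\partial\Omega)\,d\omega .
\]
From now on $s>0$, $K\ge1$ and $0<\delta\le M$. We put
\begin{equation}\label{Lambda}
\cE=\ln\frac M\delta,\qquad
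\Lambda_p=K+\Big(\frac{\cE}{\ln(e+\cE/K^p)}\Big)^{1/p},\quad p=1,2 .
\end{equation}
The main result is the following.

\begin{theorem}\label{thm2}
Let $J$ be admissible, with $\|J\|_{(s)}\le M$ and $\delta_0\le\delta$. Then
\begin{equation}\label{stab}
\|J\|_{(0)}\le C\Big(\delta+\frac{M}{\Lambda_p^{s}}\Big)
\end{equation}
with $p=2$. If \eqref{structure} holds, then \eqref{stab} holds with $p=1$.
\end{theorem}

In a homogeneous medium the electric field alone suffices.

\begin{theorem}\label{thm3}
Let $\ep=\ep_0I$, $\mu=\mu_0I$, and let $J$ be admissible with $\|J\|_{(s)}\le M$. Then \eqref{stab} holds with $p=1$ under each of the following assumptions:
\begin{itemize}
\item[(a)] $\delta_1\le\delta$;
\item[(b)] $\sqrt K\,\delta_2\le\delta$;
\item[(c)] $\delta_2\le\delta$, $\Omega$ is convex, and $\dist(\supp J,\partial\Omega)\ge d_0>0$. Here $C$ depends also on $d_0$.
\end{itemize}
\end{theorem}

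Whether $\delta_2$ can be used was asked in \cite[Section 5]{IW}. Remark \ref{remL2} shows that, for every $\Omega$, the assumption $\delta_2\le\delta$ alone is not enough. The next theorem shows that the rates are sharp.

\begin{theorem}\label{thm4}
{\rm(i)} Let $\ep=\ep_0I$, $\mu=\mu_0I$. For all $K\ge1$ and $0<\delta\le M$ there is an admissible $J$, supported in a fixed compact subset of $\Omega$, such that
\[
\|J\|_{(s)}\le M,\qquad\delta_0+\delta_1\le\delta,\qquad\|J\|_{(0)}\ge c\,(\delta+M\Lambda_1^{-s}).
\]
{\rm(ii)} There are $\ep,\mu\in C^\infty(\R^3)$ with the following property. For any fixed $s>0$ and $K\ge1$ there are admissible sources $J_n$ and numbers $\cE_n\to\infty$ such that
\[
\|J_n\|_{(s)}=1,\qquad\delta_0(J_n)\le e^{-\cE_n},\qquad\|J_n\|_{(0)}\ge c\,\big(\cE_n^{1/2}\ln^5\cE_n\big)^{-s}.
\]
\end{theorem}

Thus \eqref{structure} is needed neither for uniqueness nor for the Lipschitz part of \eqref{stab}. It cannot be dropped from the estimate with $p=1$, and the power $\cE^{1/2}$ in $\Lambda_2$ is the best possible.

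Increasing stability for acoustic sources goes back to Bao, Lin and Triki \cite{BLT} and to Cheng, Isakov and Lu \cite{CIL}. Elastic and electromagnetic waves were treated in \cite{BLZ,EI,IW,YZ}. The result closest to ours is \cite[Theorem 1.2]{IW}, which gives, in a homogeneous medium,
\[
\|J\|_{(0)}^2\le C\Big(\delta_j^2+\frac{M^2}{1+K^{4/3}|\ln\delta_j|^{2/3}}\Big)\quad\text{if }\|J\|_{(j+1)}\le M,\quad j=0,1 .
\]
We always have $\Lambda_1\ge cK^{2/3}\cE^{1/3}$, and the ratio of the two sides tends to infinity as $\cE/K\to0$ or $\infty$. For scalar equations with variable coefficients see \cite{IL,LZZ}. Recently Qiu, Xu and Zhao \cite{QXZ} combined the radiation flux with Stone's formula for a smooth non-trapping acoustic medium and far-field data. Their bound has $\max(K,\ln\cE)$ in the place of $\Lambda_p$. Polynomial extrapolation of the Fourier transform was used by Isaev and Novikov \cite{IN}. Qiu, Xu, Zhao and Zhao \cite{QXZZ} used polynomial interpolation for a diffusion equation with constant coefficients and obtained the scale $\cE/\ln(2+\cE/\sqrt K)$. Instability results for related problems are given in \cite{IN,KSZ}.

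Our Lemma \ref{flux} is the Maxwell version of the identity used in \cite{QXZ}, and the interpolation step in the proof of Theorem \ref{thm3} is of the same kind as in \cite{IN,QXZZ}. In an inhomogeneous medium the data are no longer entire in $\omega$, and resonances may approach the real axis. The new step is to bound high divided differences of the field by Carleman estimates, so that no continuation to complex $\omega$ is needed. Under \eqref{structure} we add a variable, following Lebeau and Robbiano \cite{LR}. The example in Theorem \ref{thm4}(ii) uses the mode-switching method of Pli\'s \cite{P} and Meshkov \cite{M}; see also \cite{F,D} for compactly supported solutions with H\"older coefficients. Here the coefficients are smooth, and the fast decay comes from double complex characteristics of a biaxial medium.

Section \ref{sec2} treats the direct problem and proves Theorem \ref{thm1}. Section \ref{sec3} makes that argument quantitative. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec4}, and Theorem \ref{thm4} in Section \ref{sec5}.

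\section{Proof of uniqueness}\label{sec2}

We give $L^2(\R^3)^6$ the inner product $\langle U,U'\rangle=\int(\ep E\cdot\bar E'+\mu H\cdot\bar H')$, where $U=(E,H)$, and denote its norm by $\|\cdot\|$. Put
\[
AU=(i\ep^{-1}\curl H,\,-i\mu^{-1}\curl E),\quad \Div U=(\dv\ep E,\,\dv\mu H),\quad F=(i\ep^{-1}J_\ep,\,-i\mu^{-1}J_\mu).
\]
The operator $A$ is self-adjoint on $H(\curl,\R^3)^2$, we have $\Div A=0$, and \eqref{max} reads $(A-\omega)U=F$. Let $\Pi_\Lambda$ be the spectral projection of $A$ for $[-\Lambda,\Lambda]$.

Fix $R$ with $\bar\Omega\subset\{|x|<R\}$. Let $B=\{|x|<R+1\}$ and $\Sigma=\{R<|x|<R+1\}$, and fix $\chi\in C_0^\infty(B)$ equal to $1$ near $\{|x|\le R\}$. Finally, let $\Phi_z(x)=e^{iz\sqrt{\ep_0\mu_0}|x|}/(4\pi|x|)$.

We need the following form of the classical limiting absorption principle.

\begin{theorem}\label{direct}
Let $\Div F=0$. For $\omega>0$, problem \eqref{max}, \eqref{rad} has a unique solution $U(\omega)$, and $\Div U(\omega)=0$. If $U(z)=(A-z)^{-1}F$ for $\Im z>0$, then $z\mapsto U(z)\in H^1_{loc}$ is continuous on $\{\Re z>0,\ \Im z\ge0\}$. Moreover, $\|U(\omega)\|_{(1)}(B)\le C(K)\|F\|$ for $0<\omega\le K$.
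\end{theorem}

We first derive Carleman estimates for first order systems from the following scalar one \cite[Chapter VIII]{H}. Let $(g^{jk})$ be real, bounded, Lipschitz and uniformly positive definite on $\R^n$. Let $Q$ be a bounded open set and $\psi$ a smooth real function without critical points. If $\varphi=e^{\beta\psi}$ with $\beta$ large, then
\begin{equation}\label{scalar}
\tau^{3/2}\|e^{\tau\varphi}u\|_{(0)}\le C\Big\|e^{\tau\varphi}\sum g^{jk}\partial_j\partial_ku\Big\|_{(0)},\qquad u\in C_0^\infty(Q),\ \tau\ge C .
\end{equation}
The constants involve only first derivatives of $g^{jk}$, so the Lipschitz case follows from the $C^1$ case by mollification.

\begin{lemma}\label{carl}
Let $\cD=(A,\Div)$ on $\R^3$, or assume \eqref{structure} and let $\cD=(\partial_\sigma-A,\Div)$ on $\R_\sigma\times\R^3$. With $Q$ and $\varphi$ as above,
\begin{equation}\label{carleman}
\tau^{1/2}\|e^{\tau\varphi}u\|_{(0)}+\tau^{-1/2}\|e^{\tau\varphi}\nabla u\|_{(0)}\le C\|e^{\tau\varphi}\cD u\|_{(0)},\qquad u\in H^1_0(Q)^6,\ \tau\ge C .
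\end{equation}
\end{lemma}

For the first operator, estimates of this type are due to Eller and Yamamoto \cite{EY}; see also \cite{NW}.

\begin{proof}
Bounded terms of order zero can be absorbed, so we may take $\cD=\sum A_j\partial_j$ with Lipschitz $A_j$. There is an operator $\tilde\cD=\sum\tilde A_j\partial_j$ with Lipschitz coefficients such that the principal part of $\tilde\cD\cD$ is diagonal, with entries as in \eqref{scalar}. In the first case this follows from
\[
(\ep\xi\cdot\xi)E=(\xi\cdot\ep E)\xi-\ep\xi\times(\xi\times E)
\]
and the same identity for $\mu,H$. In the second case, multiply $\partial_\sigma-A$ by $\partial_\sigma+A$. When $\nabla$ is replaced by $\xi$, the operator $A^2$ acts on each of $E$ and $H$ by
\[
v\mapsto\lambda^{-1}\mu^{-1}\big(\xi\times\mu^{-1}(\xi\times v)\big)=\frac{(\xi\cdot\mu v)\xi-(\xi\cdot\mu\xi)v}{\lambda\det\mu},
\]
and the term containing $\xi\cdot\mu v$ is removed by means of $\Div$.

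Put $v=e^{\tau\varphi}u$ and $\cD_\tau=\sum A_j(\partial_j-\tau\partial_j\varphi)$. The symbol of $\cD$ is injective, so G\aa rding's inequality gives
\begin{equation}\label{gard}
\|\nabla v\|_{(0)}\le C(\|\cD_\tau v\|_{(0)}+\tau\|v\|_{(0)}).
\end{equation}
Let $T$ be a standard mollifier at scale $c/\tau$. Since $\|v-Tv\|_{(0)}\le c\tau^{-1}\|\nabla v\|_{(0)}$, we can fix $c$ so small that
\begin{equation}\label{moll}
\|v\|_{(0)}\le2\|Tv\|_{(0)}+\tau^{-1}\|\cD_\tau v\|_{(0)} .
\end{equation}
For Lipschitz $a$, Young's inequality gives $\tau\|[a,T]f\|_{(0)}+\|\nabla[a,T]f\|_{(0)}\le C\|f\|_{(0)}$. We have
\[
\cD_\tau Tv=T\cD_\tau v+\sum[A_j,T]\partial_jv-\tau\sum[A_j\partial_j\varphi,T]v,
\]
so \eqref{gard} implies
\[
\tau\|\cD_\tau Tv\|_{(0)}+\|\nabla\cD_\tau Tv\|_{(0)}\le C\tau(\|\cD_\tau v\|_{(0)}+\|v\|_{(0)}).
\]
Apply \eqref{scalar}, on a neighbourhood of $\bar Q$, to the components of $e^{-\tau\varphi}Tv$, and estimate the first order part of $\tilde\cD\cD$ by \eqref{gard}. This gives $\tau^{3/2}\|Tv\|_{(0)}\le C\tau(\|\cD_\tau v\|_{(0)}+\|v\|_{(0)})$. By \eqref{moll}, $\tau^{1/2}\|v\|_{(0)}\le C\|\cD_\tau v\|_{(0)}$ for large $\tau$. The gradient bound follows from \eqref{gard}.
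\end{proof}

G\aa rding's inequality and Friedrichs' lemma also show that a compactly supported $V\in L^2$ with $AV,\Div V\in L^2$ lies in $H^1$, and
\begin{equation}\label{ell}
\|V\|_{(1)}\le C(\|AV\|+\|\Div V\|_{(0)}+\|V\|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{direct}]
The equation gives $\Div U=0$. If $F=0$, the energy flux through every sphere vanishes, so $U=0$ for $|x|>R$ by Rellich's theorem \cite[Chapter 6]{CK}. Then \eqref{carleman} with $\tau^{1/2}\gg\omega$ gives $U=0$. This proves uniqueness.

For $\Im z>0$ the components of $U(z)$ solve the Helmholtz equation outside $\Omega$. Hence
\begin{equation}\label{rep}
(1-\chi)U(z)=\Phi_z*[\Delta,\chi]U(z).
\end{equation}
Let $0\le\Re z\le K$ and $0<\Im z\le1$. By \eqref{ell} and \eqref{rep}, the $H^1$ norm of $U(z)$ on any fixed ball is bounded by a constant times $\|U(z)\|_{(0)}(B)+\|F\|$.

Suppose that $\|U(z)\|_{(0)}(B)\le C(K)\|F\|$ fails. By compactness we obtain $\omega\in[0,K]$ and $U\ne0$ satisfying $(A-\omega)U=0$, $\Div U=0$ and \eqref{rep} with $z=\omega$. If $\omega>0$, the components of $U$ satisfy the Sommerfeld condition. This is equivalent to \eqref{rad} \cite[Chapter 6]{CK}, so $U=0$. If $\omega=0$, then $E=\nabla u$, where $\dv\ep\nabla u=0$ and $\nabla u\to0$ at infinity. Being harmonic outside $\Omega$, the function $u$ has a limit at infinity, so it is constant by the maximum principle. The same applies to $H$. In both cases we have a contradiction.

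The bound just proved, the same compactness, and uniqueness give existence and continuity.
\end{proof}

For distinct $\omega_0,\omega_1,\dots$ we introduce the divided differences
\[
W_j=U[\omega_0,\dots,\omega_j]=\sum_{i=0}^jU(\omega_i)\prod_{l\le j,\ l\ne i}(\omega_i-\omega_l)^{-1},\qquad W_{-1}=F .
\]
The Leibniz rule for divided differences, applied to $AU=\omega U+F$, gives
\begin{equation}\label{rec}
(A-\omega_j)W_j=W_{j-1},\qquad j\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The stated condition is $AF=0$. If it holds, $U=-F/\omega$ is a solution that vanishes near $\partial\Omega$.

Conversely, suppose that the data vanish. Take a ball $B_0$ centred on $\Gamma$ with $B_0\cap\partial\Omega\subset\Gamma$. For $\omega\in\mathcal W$, the field equal to $U(\omega)$ outside $\Omega$ and to $0$ in $\Omega$ solves the homogeneous Maxwell system with constant coefficients in the connected set $B_0\cup(\R^3\setminus\bar\Omega)$. By analyticity it vanishes there. Thus $\supp U(\omega)\subset\bar\Omega$.

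Choose distinct $\omega_j\in\mathcal W$ and put $V_j=AW_j$. These fields are supported in $\bar\Omega$. By \eqref{rec}, for $j\ge1$ they satisfy $(A-\omega_j)V_j=V_{j-1}$ and $\Div V_j=0$, so they lie in $H^1_0(B)$. For all large $\tau$, \eqref{carleman} with $\psi=x_1$ gives $\|e^{\tau\varphi}V_j\|\le C\tau^{-1/2}\|e^{\tau\varphi}V_{j-1}\|$. Therefore, for all $\Lambda$ and $N$,
\[
\|\Pi_\Lambda V_0\|\le(\Lambda+K)^N\|V_N\|\le\big(C(\Lambda+K)\tau^{-1/2}\big)^N\|e^{\tau\varphi}V_0\| .
\]
Fix $\tau$ large and let $N\to\infty$. We find $\Pi_\Lambda V_0=0$ for every $\Lambda$, so $AW_0=0$. Then $F=-\omega_0W_0$, and $AF=0$. If also $\Div F=0$, then $F=0$ by \eqref{carleman}.
\end{proof}

\begin{remark}
Theorem \ref{thm1} remains true if $\ep,\mu$ are Lipschitz on $\bar\Omega$ and jump across $\partial\Omega$. Once $\supp U(\omega)\subset\bar\Omega$ is known, we may replace the coefficients outside $\Omega$ by Lipschitz extensions.
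\end{remark}

\section{Quantitative continuation in the wave number}\label{sec3}

In this section $p=2$, or else \eqref{structure} holds and $p=1$. We first choose the nodes.

\begin{lemma}\label{nodes}
Let $D$ be a continuous function from $[K/2,K]$ to a Hilbert space, with
\[
\int_{K/2}^K\|D(\omega)\|^2d\omega\le C_*^2K^2e^{-2\cE}.
\]
Suppose that $q=\cE/K^p$ exceeds a sufficiently large constant depending only on $C_*$. Put
\begin{equation}\label{N}
N=\Big\lfloor\frac{\cE}{2\ln q}\Big\rfloor,\qquad\Theta=N^{1/p}.
\end{equation}
Then there are distinct $\omega_0,\dots,\omega_N\in[K/2,K]$ such that $\|D[\omega_0,\dots,\omega_j]\|\le e^{-N}\Theta^{-j}$ for $0\le j\le N$. Moreover, $\Lambda_p\le C\Theta$, and $\Theta/K\to\infty$ as $q\to\infty$, uniformly in $K$.
\end{lemma}

\begin{proof}
The ratio $(\Theta/K)^p$ is comparable to $q/\ln q$. This gives the last two statements, and $K\le\Theta\le qK$ for large $q$.

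Let $d=K/(2N+2)$ and $\omega_i=\omega_0+id$. Averaging over $\omega_0\in[K/2,K/2+d]$, we find $\omega_0$ such that
\[
\sum_{i=0}^N\|D(\omega_i)\|^2\le d^{-1}C_*^2K^2e^{-2\cE}\le4C_*^2N^2e^{-2\cE}.
\]
Since the nodes are equidistant,
\[
\|D[\omega_0,\dots,\omega_j]\|\le\frac{2^j}{j!\,d^j}\max_i\|D(\omega_i)\|\le2C_*Ne^{4N+4}K^{-j}e^{-\cE}.
\]
Now $K^{-j}\le q^N\Theta^{-j}$ and $e^{-\cE}\le q^{-2N}$. It remains to note that $2C_*Ne^{4N+4}q^{-N}\le e^{-N}$ for large $q$.
\end{proof}

The next lemma takes the place of analytic continuation.

\begin{lemma}\label{key}
There is $c_0>0$ with the following property. Let $N$ be a positive integer and $\Theta=N^{1/p}\ge K/c_0$. Let $\omega_0,\dots,\omega_N\in(0,K]$ be distinct. If $\Div F=0$, $\|F\|\le1$ and
\begin{equation}\label{shell}
\|W_j\|_{(0)}(\Sigma)\le e^{-N}\Theta^{-j},\qquad0\le j\le N,
\end{equation}
then $\|\Pi_{c_0\Theta}F\|\le Ce^{-N}$.
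\end{lemma}

\begin{proof}
We first show that for all small $c_0$, with $C_1$ independent of $c_0$,
\begin{equation}\label{WN}
\|\chi W_N\|\le(C_1/\Theta)^N .
\end{equation}

\emph{The case $p=2$.} Take $\psi=x_1$ and $\tau=N=\Theta^2$, and put $a_j=\|e^{\tau\varphi}\chi W_j\|$. The commutators of $\chi$ with $A$ and $\Div$ are bounded matrix functions supported in $\Sigma$. Hence \eqref{carleman}, \eqref{rec} and \eqref{shell} give
\[
\Theta a_j\le C\big(Ka_j+a_{j-1}+e^{CN}\Theta^{-j}\big),\qquad0\le j\le N .
\]
The first term on the right is absorbed because $K\le c_0\Theta$. Thus $b_j=\Theta^{j+1}a_j$ satisfies $b_j\le C(b_{j-1}+e^{CN})$, and $b_{-1}\le e^{CN}$. It follows that $b_N\le C^N$. Since $\varphi>0$, this proves \eqref{WN}.

\emph{The case $p=1$.} Take $\psi=x_1-\sigma^2$ and $S=1+\sqrt{2R+4}$. For $x\in B$ we have $\psi\ge-R-2$ if $|\sigma|\le1$, and $\psi\le-R-3$ if $|\sigma|\ge S-1$. Let $\zeta\in C_0^\infty(-S,S)$ equal $1$ for $|\sigma|\le S-1$.

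For a field $V(\sigma,x)$ with $\Div V=0$, apply \eqref{carleman} to $\zeta\chi V$, and bound the trace at $\sigma=0$ by the $H^1$ norm on $|\sigma|<1$. For $\tau\ge C$ we obtain
\begin{equation}\label{interp}
\|\chi V(0)\|\le Ce^{-c\tau}\sup_{|\sigma|\le S}\|\chi V\|+e^{C\tau}\sup_{|\sigma|\le S}\Big(\|\chi(\partial_\sigma-A)V\|+\|V\|_{(0)}(\Sigma)\Big).
\end{equation}
Let the maximum $a=\max_{0\le i\le N}i!\,\|\chi W_i\|$ be attained at $i=j$. We choose
\[
V(\sigma)=\big(e^{\sigma\omega}U\big)[\omega_0,\dots,\omega_j]=\sum_{i=0}^jW_i\,\big(e^{\sigma\omega}\big)[\omega_i,\dots,\omega_j].
\]
Then $V(0)=W_j$ and $(\partial_\sigma-A)V=-F\,(e^{\sigma\omega})[\omega_0,\dots,\omega_j]$. By the mean value theorem for divided differences,
\[
\big|(e^{\sigma\omega})[\omega_i,\dots,\omega_j]\big|\le e^{KS}S^{j-i}/(j-i)!\,.
\]
Also $\|W_i\|_{(0)}(\Sigma)\le1/i!$ by \eqref{shell}. Multiplying \eqref{interp} by $j!$ and using the binomial formula, we get
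\[
a\le Ce^{KS}(1+S)^N\big(e^{-c\tau}a+e^{C\tau}\big).
\]
Since $K\le N$, the first term is absorbed when $\tau$ is a large fixed multiple of $N$. Then $a\le C^N$, and \eqref{WN} follows from $N!\ge(N/e)^N$.

\emph{End of the proof.} Let $G_0=\Pi_{c_0\Theta}F$ and $G_{j+1}=(A-\omega_j)G_j$. Then $\|G_j\|\le(2c_0\Theta)^j\|G_0\|$. By \eqref{rec} and the self-adjointness of $A$,
\[
\langle\chi W_{j-1},G_j\rangle=\langle\chi W_j,G_{j+1}\rangle-\langle[A,\chi]W_j,G_j\rangle .
\]
For $j=0$ the left side is $\|G_0\|^2$. Summing over $0\le j\le N$ and using \eqref{shell} and \eqref{WN}, we find
\[
\|G_0\|\le2c_0\Theta\,(2c_0C_1)^N+Ce^{-N}\sum_{j=0}^N(2c_0)^j .
\]
For small $c_0$ this is at most $Ce^{-N}$.
\end{proof}

\section{Energy flux and increasing stability}\label{sec4}

In this section $J$ is admissible. The energy flux through the boundary is
\[
\cP(\omega)=\Re\int_{\partial\Omega}\nu\cdot(E\times\bar H)\,dS .
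\]

\begin{lemma}\label{flux}
We have $\cP\ge0$, and $\|\Pi_\Lambda F\|^2=\frac2\pi\int_0^\Lambda\cP(\omega)\,d\omega$ for every $\Lambda>0$.
\end{lemma}

\begin{proof}
By the divergence theorem and \eqref{max},
\[
\cP(\omega)=\Re\int_\Omega(\bar H\cdot J_\mu-E\cdot\bar J_\ep)=\Im\langle U(\omega),F\rangle .
\]
By Theorem \ref{direct} and Stone's formula, the spectral measure of $F$ has density $\cP/\pi$ on $(0,\infty)$. This measure is even, because $\overline{AV}=-A\bar V$ and $\bar F=-F$. It has no atom at $0$, because $\ker A$ is the closure of the pairs of gradients of test functions, and $\Div F=0$.
\end{proof}

The following bound holds for all $s>0$, although the coefficients are only Lipschitz.

\begin{lemma}\label{tail}
For every $\Lambda>0$ we have $\|J\|_{(0)}\le C\big(\|\Pi_\Lambda F\|+\Lambda^{-s}\|J\|_{(s)}\big)$.
\end{lemma}

\begin{proof}
Let $J'$ be obtained by restricting the Fourier transform of $J$ to $|\xi|\le c\Lambda$, and let $V=(iJ'_\ep,-iJ'_\mu)$. Then
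\[
\langle F,V\rangle=\|J'\|_{(0)}^2,\qquad\|V-\Pi_\Lambda V\|\le\Lambda^{-1}\|AV\|\le Cc\|J'\|_{(0)} .
\]
Hence $\|J'\|_{(0)}\le C\|\Pi_\Lambda F\|+Cc\|J\|_{(0)}$. Also $\|J-J'\|_{(0)}\le(c\Lambda)^{-s}\|J\|_{(s)}$. Add these inequalities and take $c$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Multiplying $J$, $\delta$ and $M$ by a common factor, we may assume that $M\le 1$ is a fixed constant so small that $\|F\|\le1$. Then $\delta\le e^{-\cE}$. Expanding the square gives
\begin{equation}\label{square}
\int_{\partial\Omega}\alpha^{-1}|E\times\nu-\alpha H_\tau|^2\,dS=\int_{\partial\Omega}\big(\alpha^{-1}|E\times\nu|^2+\alpha|H_\tau|^2\big)\,dS+2\cP(\omega).
\end{equation}
Both terms on the right are nonnegative. So $\|\Pi_KF\|\le C\delta$ by Lemma \ref{flux}, and Lemma \ref{tail} gives
\begin{equation}\label{first}
\|J\|_{(0)}\le C(\delta+MK^{-s}).
\end{equation}
If $q=\cE/K^p$ is below a fixed constant, then $\Lambda_p\le CK$, and \eqref{first} proves the theorem.

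Now let $q$ be large. Outside $\bar\Omega$ we have the Stratton--Chu formula \cite[Chapter 6]{CK}
\[
E(x)=\curl\int_{\partial\Omega}\Phi_\omega(x-y)\,\nu\times E\,dS(y)-\frac1{i\omega\ep_0}\curl\curl\int_{\partial\Omega}\Phi_\omega(x-y)\,\nu\times H\,dS(y),
\]
and the analogous formula for $H$. For $x\in\Sigma$ and $K/2\le\omega\le K$ the kernels are bounded by $CK$. Hence \eqref{square} implies
\[
\int_{K/2}^K\|U(\omega)\|_{(0)}^2(\Sigma)\,d\omega\le CK^2e^{-2\cE}.
\]
Lemma \ref{nodes} provides nodes for which \eqref{shell} holds, and $K\le c_0\Theta$ since $q$ is large. By Lemmas \ref{key} and \ref{tail},
\[
\|J\|_{(0)}\le C(e^{-N}+\Theta^{-s})\le C\Theta^{-s}\le CM\Lambda_p^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We normalize as before. Since $\Div F=0$, the components of $e^{-itA}F$ solve the wave equation. By Huygens' principle they vanish in $B$ for $t>T$, where $T$ is a constant. Thus
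\begin{equation}\label{time}
U(z)=i\int_0^Te^{izt}e^{-itA}F\,dt\quad\text{in }B .
\end{equation}
This extends $U|_B$ to an entire function of $z$, which still satisfies $(A-z)U=F$ and $\Div U=0$. By Plancherel's theorem,
\begin{equation}\label{smooth}
\int_0^\infty\|U(\omega)\|_{(0)}^2(B)\,d\omega\le C\|F\|^2 .
\end{equation}
The trace inequality $\|U\|_{(0)}^2(\partial\Omega)\le C\|\chi U\|_{(0)}\|\chi U\|_{(1)}$ and \eqref{ell} now give
\begin{equation}\label{trace}
\|U(z)\|_{(0)}(\partial\Omega)\le Ce^{C|z|}\|F\|,\qquad
\int_0^\Lambda\|U(\omega)\|_{(0)}^2(\partial\Omega)\,d\omega\le C\Lambda\|F\|^2\quad(\Lambda\ge1).
\end{equation}
Write $\kappa=\omega\sqrt{\ep_0\mu_0}$. We claim that in each of the three cases
\begin{equation}\label{claim}
\int_0^K\cP(\omega)\,d\omega\le C\delta\|F\| .
\end{equation}

(a) The function $d=\dist(\cdot,\Omega)$ is $C^2$ in a thin exterior collar of $\partial\Omega$ contained in $B$. Let $a(x)=\zeta(d)E_\tau(x-d\nabla d)$, where the cutoff $\zeta$ satisfies $\zeta(0)=1$ and confines $a$ to the collar. Put
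\[
E'=e^{i\kappa d}a,\qquad H'=\sqrt{\ep_0/\mu_0}\,e^{i\kappa d}\,\nabla d\times a .
\]
Since $a\cdot\nabla d=0$, the terms with a factor $\omega$ cancel in $r_1=\curl E'-i\omega\mu_0H'$ and in $r_2=\curl H'+i\omega\ep_0E'$. So the $L^2$ norms of $r_1,r_2$ in the collar are at most $C\|E\times\nu\|_{(1)}(\partial\Omega)$. Integrating the identity
\[
\dv(E\times\bar H'+\bar E'\times H)=H\cdot\bar r_1-E\cdot\bar r_2
\]
over the collar and taking real parts, we obtain
\[
\cP(\omega)+\sqrt{\ep_0/\mu_0}\,\|E_\tau\|^2_{(0)}(\partial\Omega)\le C\|E\times\nu\|_{(1)}(\partial\Omega)\,\|U\|_{(0)}(B).
\]
Now \eqref{claim} follows from \eqref{smooth} and the Cauchy--Schwarz inequality.

(b) Apply the Cauchy--Schwarz inequality in the definition of $\cP$, and use \eqref{trace}.

(c) By \eqref{smooth}, it suffices to prove $\|U\|_{(0)}(\partial\Omega)\le C\|U\|_{(0)}(B)$. Take real $\zeta,\zeta_1\in C_0^\infty(\Omega)$ with $\zeta=1$ near $\{x\in\Omega:\dist(x,\partial\Omega)\ge d_0\}$ and $\zeta_1=1$ on $\supp\zeta$. Define $\mathcal Sf=(\Phi_\omega*(\zeta_1f))|_{\partial\Omega}$. As in \eqref{rep}, $U|_{\partial\Omega}=\mathcal S[\Delta,\zeta]U$. Caccioppoli's inequality gives $\|[\Delta,\zeta]U\|_{(0)}\le C(1+\omega)\|U\|_{(0)}(B)$.

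The kernel of $\mathcal S\mathcal S^*$ at $x\ne x'$ is
\[
\int\frac{\zeta_1(y)^2\,e^{i\kappa|x-x'|\phi(y)}}{16\pi^2|x-y||x'-y|}\,dy,\qquad\phi(y)=\frac{|x-y|-|x'-y|}{|x-x'|}.
\]
On $\supp\zeta_1$ each derivative of $\phi$ is bounded uniformly in $x,x'$. There we also have $|\nabla\phi|\ge c$, because radial projection of a convex surface from an interior point is bi-Lipschitz, uniformly for points in a compact subset. Three integrations by parts bound the kernel by $C(1+\omega|x-x'|)^{-3}$. By Schur's test, $\mathcal S:L^2(\Omega)\to L^2(\partial\Omega)$ has norm at most $C/(1+\omega)$. This completes the proof of \eqref{claim}.

By \eqref{claim} and Lemmas \ref{flux} and \ref{tail}, we have $\|J\|_{(0)}\le C(\delta\|J\|_{(0)})^{1/2}+CMK^{-s}$. This implies \eqref{first} and settles the case of bounded $q=\cE/K$.

For large $q$, apply Lemma \ref{nodes} with $p=1$ to $D=E\times\nu\in L^2(\partial\Omega)^3$. This is possible since $\delta_2\le\delta$ in all three cases. Newton's interpolation formula reads
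\[
D(\omega)=\sum_{j=0}^ND[\omega_0,\dots,\omega_j]\prod_{l<j}(\omega-\omega_l)+\frac1{2\pi i}\oint_{|z|=N}\frac{D(z)}{z-\omega}\prod_{l=0}^N\frac{\omega-\omega_l}{z-\omega_l}\,dz .
\]
Let $c_1\le1/2$, $K\le c_1N$ and $0<\omega\le c_1N$. The sum has norm at most $2e^{-N}$. By \eqref{trace}, the last term has norm at most $Ce^{CN}(2c_1)^{N+1}$. We fix $c_1$ so small that $\|D(\omega)\|\le Ce^{-N}$; the condition $K\le c_1N$ then holds for large $q$. Lemma \ref{flux} and \eqref{trace} give $\|\Pi_{c_1N}F\|^2\le CNe^{-N}$. By Lemma \ref{tail}, $\|J\|_{(0)}\le CN^{-s}\le CM\Lambda_1^{-s}$.
\end{proof}

\section{Proof of optimality}\label{sec5}

We begin with the homogeneous medium. The standard basis of $\R^3$ is denoted by $\be_1,\be_2,\be_3$.

\begin{proof}[Proof of Theorem \ref{thm4}(i)]
It suffices to attain the two terms by two different sources. For a fixed smooth admissible $J^0\ne0$, formula \eqref{time} and Plancherel's theorem show that $\delta_0+\delta_1$ is bounded independently of $K$. So $c\delta J^0$ accounts for the term $\delta$.

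For the other term, assume that $\{|x|\le3a\}\subset\Omega$. Fix a real $0\ne b\in C_0^\infty(0,1)$. For an integer $N\ge K$ put
\[
g(r)=\sum_{j=0}^N(-1)^j\binom Nj\,b\big((N+1)(r/a-1)-j\big),\qquad f(x)=\frac{g(|x|)}{|x|},\qquad J=(\curl(f\be_3),0).
\]
The function $g$ is supported in $(a,2a)$ and is orthogonal to polynomials of degree less than $N$. Its summands have disjoint supports, so $\|g^{(m)}\|_{L^2}\asymp N^m\|g\|_{L^2}$ for each $m$. Also $\|J\|_{(0)}^2=\frac{8\pi}3\|g'\|_{L^2}^2$. Hence $\|J\|_{(s)}\le CN^s\|J\|_{(0)}$, first for integer $s$ and then for all $s$ by interpolation.

The fields are $E=i\omega\mu_0\curl(\Phi_\omega*f\,\be_3)$ and $H=\curl\curl(\Phi_\omega*f\,\be_3)$. For $|x|>2a$, the mean value property of the Helmholtz equation gives
\[
\Phi_\omega*f(x)=4\pi\,\Phi_\omega(x)\int g(r)\frac{\sin\kappa r}{\kappa}\,dr,\qquad\kappa=\omega\sqrt{\ep_0\mu_0}.
\]
By Taylor's formula, the integral is bounded by $C(2a)^N\kappa^{N-1}\|g\|_{L^2}/N!$. Therefore
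\[
\delta_0+\delta_1\le CK^4(CK/N)^N\|J\|_{(0)}\le(C_1K/N)^N\|J\|_{(0)} .
\]
It follows from \eqref{Lambda} that $\Lambda_1\ln(e\Lambda_1/K)\ge c\cE$. So $(C_1K/N)^N\le e^{-\cE}$ if $N=\lceil C_2\Lambda_1\rceil$ with $C_2$ large. After normalizing $\|J\|_{(s)}=M$, we have $\delta_0+\delta_1\le\delta$ and $\|J\|_{(0)}\ge cM\Lambda_1^{-s}$.
\end{proof}

\begin{remark}\label{remL2}
For no $\Omega$ does \eqref{stab} follow from $\delta_2\le\delta$ alone, even in a homogeneous medium. Otherwise, letting $K\to\infty$, we would get $\|J\|_{(0)}\le C\delta_2$ for all smooth admissible $J$, with $\delta_2$ computed for $K=\infty$.

To disprove this, place the origin where $\partial\Omega$ touches an enclosing sphere, with $\nu(0)=\be_3$. Let $b(x)=b_0(x/r+2\be_3)$, where $r$ is small and $b_0\ne0$ is a real test function in the unit ball. Take $J_\mu=0$ and $J_\ep=k^{-1}\curl(b\sin(kx_1)\be_2)$. After rescaling time, the electric part of $e^{-itA}F$ is a constant multiple of
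\[
\cos(t\sqrt{-\Delta})J_\ep=\tfrac12\sum_\pm b(x\pm t\be_1)\cos\big(k(x_1\pm t)\big)\,\be_3+o(1),\qquad k\to\infty,
\]
uniformly in $x$ and bounded $t$. On $\partial\Omega$ the main term is supported where $|x_2|\le r$ and $|x|\le C\sqrt r$. This set has area $O(r^{3/2})$, and $|\be_3\times\nu|^2\le Cr$ on it. At each point the main term is nonzero for a time $O(r)$. By \eqref{time}, $\limsup_{k\to\infty}\delta_2^2\le Cr^{7/2}$, whereas $\|J\|_{(0)}^2\to cr^3$. Letting $r\to0$ gives a contradiction.
\end{remark}

For part (ii) we construct quasimodes in a layer $\mathbb T^2\times(-\ell,\ell)$, where $\mathbb T^2=(\R/2\pi\mathbb Z)^2$. The coordinates are $(y,t)$; from now on $t$ is a space variable.

\begin{lemma}\label{quasi}
Let $\theta,\ell>0$ with $\theta\ell\le1/10$, and let
\begin{equation}\label{medium}
\ep=\operatorname{diag}\big(\tfrac12+w(t),\ \tfrac12,\ 1\big),
\end{equation}
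where $w(t)=1-\theta^2t^2$. For a sequence of $\omega\to\infty$ there are real fields $E,H,\cR$ and a real symmetric matrix function $\mu'$, all in $C_0^\infty(\mathbb T^2\times(-\ell,\ell))$, such that $\|H\|_{L^2}=1$ and
\begin{equation}\label{qm}
\curl H=\omega\ep E,\qquad\curl E=\omega(I+\mu')H+\omega\cR .
\end{equation}
Moreover, for every fixed $l$,
\[
\|\mu'\|_{C^l}\to0,\qquad\exp\Big(\frac{\omega^2}{2\ln^{10}\omega}\Big)\|\cR\|_{C^l}\to0 .
\]
\end{lemma}

\begin{proof}
We start from a Gaussian mode and pass through a chain of exact solutions with increasing decay rates. Constants may depend on $\theta$ and $\ell$. The estimates are uniform in the index $j$ introduced below.

\emph{Step 1. Separated solutions.} Let $\eta=k(\cos\phi,\sin\phi)\in\mathbb Z^2$ with $k>\omega$, and write $\omega=k\sin\psi$ with $0<\psi<\pi/2$. Put $\bn_1=(\cos\phi,\sin\phi,0)$, $\bn_2=(-\sin\phi,\cos\phi,0)$ and $\ep_{il}=\bn_i\cdot\ep\bn_l$. Thus
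\[
\ep_{11}=\tfrac12+w\cos^2\phi,\qquad\ep_{22}=\tfrac12+w\sin^2\phi,\qquad\ep_{12}=-w\sin\phi\cos\phi .
\]
Direct differentiation shows that
\[
E=\big(a(t)\bn_1+b(t)\bn_2\big)\cos(\eta\cdot y)+\frac{ka'(t)}{k^2-\omega^2}\sin(\eta\cdot y)\,\be_3
\]
solves $\curl\curl E=\omega^2\ep E$ provided
\[
a''=(k^2-\omega^2)(\ep_{11}a+\ep_{12}b),\qquad b''=k^2b-\omega^2(\ep_{12}a+\ep_{22}b).
\]
The substitution $a=(g-f)\cos\psi$, $b=f\sin\psi$ turns this system into
\begin{equation}\label{ode}
f''=(m+Q)f+Pg,\qquad g''=Qf+mg,
\end{equation}
where
\begin{equation}\label{coef}
\begin{gathered}
m=k^2\big(\tfrac12\cos^2\psi+w\cos\psi\cos\phi\cos(\phi-\psi)\big),\\
P=\tfrac14k^2w\sin2\psi\sin2\phi,\qquad Q=k^2\big(\tfrac12-w\cos^2(\phi-\psi)\big).
\end{gathered}
\end{equation}
The magnetic field $H=\omega^{-1}\curl E$ is
\begin{equation}\label{H}
H=-k^{-1}\big(f'\bn_1+(g'-f')\tan\psi\,\bn_2\big)\cos(\eta\cdot y)-f\sin(\eta\cdot y)\,\be_3 .
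\end{equation}
It solves $\curl(\ep^{-1}\curl H)=\omega^2H$, and $|H|\ge\min(|f|,|f'|/k)$.

We let $\omega\to\infty$ through the values for which $k_0=(\frac32\omega^2-\theta\omega)^{1/2}$ is an integer. For $\eta=(0,k_0)$ we have $P=0$ and $m+Q=\theta^2\omega^2t^2-\theta\omega$. So $f_0=g_0=e^{-\theta\omega t^2/2}$ solves \eqref{ode}. Let $H_0$ be the corresponding field \eqref{H}.

\emph{Step 2. Choice of the other modes.} Let $L\ge4$ be a constant to be fixed in Step 4. Throughout, $\omega$ is large depending on $L$, and the constants in Steps 2 and 3 do not depend on $L$. Put $\gamma=(\ln\omega)^{-2}$ and $n=\lfloor\gamma^3\omega\rfloor$. For $1\le j\le n+1$ define
\[
\kappa_j=\tfrac14\theta\ell\omega+(j-1)\gamma\omega,\qquad h_j=\frac{\gamma^2\omega}{\kappa_j},\qquad t_j=\frac\ell2+L\sum_{i<j}h_i,\qquad O_j=[t_j+h_j,\,t_j+2h_j].
\]
Then $c\omega\le\kappa_j\le2\gamma^4\omega^2$, and hence
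\begin{equation}\label{h}
\gamma\omega h_j\ge\tfrac12\ln^2\omega,\qquad\sum_jh_j\le C\gamma\ln\omega\to0 .
\end{equation}
In particular, the $O_j$ are disjoint subintervals of $(\ell/2,\ell)$. For $1\le j\le n$ let $I_j$ be the convex hull of $O_j\cup O_{j+1}$.

We choose $\eta$ so that $Q(t_j)=0$ and $m(t_j)=\kappa_j^2$, ignoring at first the condition $\eta\in\mathbb Z^2$. Define $\beta\in[-\pi/4,\pi/4]$ by $2w(t_j)\cos^2\beta=1$, with $\beta>0$ if $\kappa_j\ge\omega$ and $\beta<0$ otherwise. Since $0.99\le w\le1$, we have $0.98\le\tan^2\beta\le1$. With $\phi=\psi+\beta$ and $r=\cot\psi$, formulas \eqref{coef} give
\[
Q(t_j)=0,\qquad m(t_j)=\omega^2\big(r^2-\tfrac12r\tan\beta\big).
\]
Let $r$ be the positive root of $m(t_j)=\kappa_j^2$. Then $r>5/4$ if $\beta>0$, and $r<4/5$ if $\beta<0$. In both cases $0.1\le\phi\le\pi/2-0.1$. Moreover $r\asymp\kappa_j/\omega\ge c$. It follows that $k\asymp\kappa_j$, $\tan\psi\le C$ and $P=\frac12\omega^2rw\sin2\phi\asymp\omega\kappa_j$.

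Now replace $\eta$ by a nearest point $\eta_j$ of $\mathbb Z^2$. This changes $k$ by $O(1)$ and $\phi,\psi$ by $O(1/k)$, so it changes $m,P,Q$ by $O(\kappa_j)$. A point of $I_j$ has the form $t=t_j+\xi h_j$ with $1\le\xi\le L+2$, and there $w(t_j)-w(t)\asymp\xi h_j$. Since $\kappa_j^2h_j=\gamma^2\omega\kappa_j\gg\kappa_j$, we conclude that on $I_j$
\begin{equation}\label{size}
m=\kappa_j^2+O(\xi\gamma^2\omega\kappa_j),\qquad P\asymp\omega\kappa_j,\qquad Q\asymp\xi\gamma^2\omega\kappa_j .
\end{equation}

\emph{Step 3. Decay rates.} Let $(f_j,g_j)$ solve \eqref{ode} for $\eta_j$ on $I_j$, with $f_j=g_j=1$ and $f_j'=g_j'=-\kappa_j$ at the right endpoint. Let $H_j$ be given by \eqref{H}. The vector $Z=(f_j,g_j,-f_j'/\kappa_j,-g_j'/\kappa_j)$ satisfies $-Z'=\kappa_j\mathcal M(t)Z$. By \eqref{size}, the matrix $\mathcal M$ is nonnegative and bounded, and its entries in positions $(1,3)$, $(3,2)$, $(2,4)$, $(4,1)$ are at least $\omega^{-2}$. Hence all components of $Z$ are positive.

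Within distance $1/\kappa_j$ of the right endpoint these components lie between $1$ and $C$. Elsewhere, use the Picard series from $t+1/\kappa_j$ to $t$. Its terms are nonnegative, and those of order at most three give
\[
\min_iZ_i(t)\ge c\,\omega^{-6}\max_iZ_i(t+1/\kappa_j)\ge c'\omega^{-6}\max_iZ_i(t).
\]
So the components of $Z$ are comparable up to a factor $\omega^C$. By \eqref{H} and \eqref{ode}, for every $l$,
\begin{equation}\label{Hj}
|H_j|\ge\omega^{-C}f_j,\qquad|\nabla^lH_j|\le\omega^{C_l}f_j\qquad\text{on }\mathbb T^2\times I_j .
\end{equation}
The same bounds hold for $H_0$ on $\mathbb T^2\times O_1$.

Let $\xi_0=1$ on $O_j$ and $\xi_0=L$ on $O_{j+1}$, so that $\xi_0\le\xi\le2\xi_0$. On each of these intervals put $G=\gamma\sqrt{\xi_0}f_j+g_j$. By \eqref{ode} and \eqref{size},
\[
G''-\kappa_j^2G=(m-\kappa_j^2)G+(1+\gamma\sqrt{\xi_0})Qf_j+\gamma\sqrt{\xi_0}Pg_j\asymp\gamma\sqrt{\xi_0}\,\omega\kappa_jG .
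\]
Thus $\lambda_-^2G\le G''\le\lambda_+^2G$, where $\lambda_\pm=\kappa_j+c_\pm\sqrt{\xi_0}\,\gamma\omega$ with constants $c_\pm>0$. We have
\[
\big(e^{\lambda t}(\lambda G-G')\big)'=e^{\lambda t}(\lambda^2G-G''),
\]
and $\lambda_\pm G-G'$ is comparable to $f_j$ up to a factor $\omega^C$. Therefore, for $t<t'$,
\begin{equation}\label{rates}
\begin{aligned}
f_j(t')&\ge\omega^{-C}e^{-(\kappa_j+c_+\gamma\omega)(t'-t)}f_j(t)&&\text{if }t,t'\in O_j,\\
f_j(t')&\le\omega^{C}e^{-(\kappa_j+c_-\sqrt L\gamma\omega)(t'-t)}f_j(t)&&\text{if }t,t'\in O_{j+1}.
\end{aligned}
\end{equation}
On all of $I_j$ we have $f_j''\ge\kappa_j^2f_j/4$. So $e^{-\kappa_jt/2}(f_j'+\kappa_jf_j/2)$ is nondecreasing. It is negative at the right endpoint, whence
\begin{equation}\label{decay}
f_j'\le-\kappa_jf_j/2\quad\text{on }I_j .
\end{equation}

\emph{Step 4. Gluing.} Fix $L$ with $c_-\sqrt L\ge c_++2$. Let $t_j^*$ be the midpoint of $O_j$. Multiply the modes successively by positive constants so that $f_j(t_j^*)=f_{j-1}(t_j^*)$ for $1\le j\le n$. Since $\kappa_j-\kappa_{j-1}=\gamma\omega$, \eqref{rates} gives
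\[
\frac{f_j}{f_{j-1}}(t')\ge\omega^{-C}e^{\gamma\omega(t'-t)}\frac{f_j}{f_{j-1}}(t),\qquad t<t'\text{ in }O_j .
\]
For $j=1$ we use here that $-f_0'/f_0\ge2\kappa_1$ on $O_1$. By \eqref{h},
\begin{equation}\label{dom}
\begin{aligned}
f_j&\le\omega^Ce^{-(\ln\omega)^2/8}f_{j-1}&&\text{on the first quarter of }O_j,\\
f_{j-1}&\le\omega^Ce^{-(\ln\omega)^2/8}f_j&&\text{on the last quarter of }O_j .
\end{aligned}
\end{equation}
Also $t_{j+1}^*-t_j^*\ge2h_j$. So \eqref{decay} gives $f_j(t_{j+1}^*)\le e^{-\gamma^2\omega}f_j(t_j^*)$, and by induction
\begin{equation}\label{last}
f_n\le e^{-n\gamma^2\omega}\quad\text{on the last quarter of }O_{n+1}.
\end{equation}

For $1\le j\le n$ take a cutoff $\chi_j(t)$ supported in the interior of $I_j$. We require $\chi_j=1$ on $I_j$ except on the first quarter of $O_j$ and the last quarter of $O_{j+1}$. Let $\chi_0$ pass from $1$ to $0$ inside the last quarter of $O_1$. By \eqref{h} we can arrange that $|\chi_j^{(l)}|\le C_l\omega^l$. Extend $f_j,g_j,\chi_j$ to $t<0$ as even functions; this preserves \eqref{ode}. Set
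\[
H=\sum_{j=0}^n\chi_jH_j,\qquad E=\omega^{-1}\ep^{-1}\curl H .
\]
The error $\omega^{-1}\curl E-H$ vanishes wherever all $\chi_j$ are locally constant. Write it as $Y+\cR$. Here $\cR$ is the part supported where $|t|$ lies in the last quarter of $O_{n+1}$, and $Y$ is supported where $|t|$ lies in the first or last quarter of one of $O_1,\dots,O_n$.

On each of the latter sets exactly two modes are present. By \eqref{dom} one of them dominates; call its amplitude $f_*$. Its cutoff equals $1$ there, so only the other mode contributes to $Y$. Hence \eqref{Hj} and \eqref{dom} give
\[
|H|\ge\omega^{-C}f_*,\qquad|\nabla^lH|\le\omega^{C_l}f_*,\qquad|\nabla^lY|\le\omega^{C_l}e^{-(\ln\omega)^2/8}f_* .
\]
Define
\[
\mu'=\frac{YH^T+HY^T}{|H|^2}-\frac{(Y\cdot H)HH^T}{|H|^4}
\]
near $\supp Y$, and $\mu'=0$ elsewhere. This matrix is smooth, real and symmetric. It satisfies $\mu'H=Y$, so \eqref{qm} holds. The preceding bounds give $\|\mu'\|_{C^l}\le\omega^{C_l}e^{-(\ln\omega)^2/8}\to0$.

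Finally, \eqref{Hj} and \eqref{last} give $\|\cR\|_{C^l}\le\omega^{C_l}e^{-n\gamma^2\omega}$, where $n\gamma^2\omega\sim\omega^2/\ln^{10}\omega$. Since $H=H_0$ for $|t|\le\ell/2$, we have $\|H\|_{L^2}\ge c\,\omega^{-1/4}$. Dividing $E,H,\cR$ by this norm completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(ii)]
We first assemble one medium. Let $\ell_n=2^{-n-3}$ for $n\ge1$. If $\theta_n>0$ are small and decrease fast enough, there is a smooth $w$ with $0.99\le w\le1$ such that
\[
w(t)=1-\theta_n^2(t-2^{-n})^2\quad\text{for }|t-2^{-n}|<\ell_n .
\]
Define $\ep$ on $\mathbb T^2\times(-1,1)$ by \eqref{medium}. In the $n$th layer apply Lemma \ref{quasi}, with a frequency $\omega_n\ge n$ so large that
\[
\|\mu_n'\|_{C^n}\le2^{-n},\qquad\|\cR_n\|_{C^n}\le\exp\big(-\omega_n^2/(2\ln^{10}\omega_n)\big).
\]
The layers are disjoint. So $\mu=I+\sum\mu_n'$ is smooth and positive definite, and \eqref{qm} holds in each layer with $\mu$ in the place of $I+\mu'$.

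Let $\Psi$ be a smooth orientation-preserving embedding of $\mathbb T^2\times(-1,1)$ onto a toroidal shell in $\Omega$. Transport $E,H$ as $1$-forms and $\cR$ as a $2$-form. Replace $\ep$ by $\Psi'\ep\Psi'^T/\det\Psi'$, and likewise $\mu$. The equations are invariant under this change of variables. Outside the image of $\{|t|\le3/4\}$, join $\ep,\mu$ smoothly to $\ep_0I,\mu_0I$ by convex combination. We obtain a smooth medium and real fields $e_n,h_n,\cR_n\in C_0^\infty(\Omega)^3$ with
\begin{equation}\label{eh}
\curl h_n=\omega_n\ep e_n,\qquad\curl e_n=\omega_n(\mu h_n+\cR_n),\qquad\|h_n\|_{(0)}\asymp1 .
\end{equation}
With $\cE_n=\omega_n^2/(3\ln^{10}\omega_n)$, we have $\|\cR_n\|_{(l)}=o(e^{-\cE_n})$ for each $l$.

The source $J_n=(\curl h_n,0)$ is admissible. The identity $\int e_n\cdot\curl h_n=\int h_n\cdot\curl e_n$ shows that $\|e_n\|_{(0)}\asymp1$ for large $n$. Hence $\|J_n\|_{(0)}\asymp\omega_n$. By \eqref{eh}, $\dv\ep e_n=0$ and $\dv\mu h_n=-\dv\cR_n$. Applying \eqref{ell} to derivatives, we get $\|(e_n,h_n)\|_{(l)}\le C_l\omega_n^l$ by induction. Thus $\|J_n\|_{(s)}\le C\omega_n^s\|J_n\|_{(0)}$.

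Let $0<\omega\le K\le\omega_n/2$ and $b=\omega_n^2/(\omega_n^2-\omega^2)\le4/3$. Put $J_n'=(\curl(\mu^{-1}\cR_n),0)$. By \eqref{eh}, the field
\[
b\,\big(i\omega\omega_n^{-1}e_n,\ h_n+\mu^{-1}\cR_n\big)
\]
solves \eqref{max} with source $J_n+bJ_n'$, and it vanishes near and outside $\partial\Omega$. So at the wave number $\omega$ the boundary data of $J_n$ equal $-b$ times those of $J_n'$. By Theorem \ref{direct},
\[
\delta_0(J_n)\le C(K)\|J_n'\|_{(0)}\le e^{-\cE_n}\quad\text{for large }n .
\]
Now divide $J_n$ by $\|J_n\|_{(s)}$, which exceeds $1$ for large $n$. Then $\|J_n\|_{(0)}\ge c\,\omega_n^{-s}$. Since $\omega_n\le C\cE_n^{1/2}\ln^5\cE_n$, the theorem follows after discarding finitely many $n$.
\end{proof}

\section{Conclusion and discussion}

Uniqueness for divergence-free sources holds in every medium considered here, and so does the estimate $\|J\|_{(0)}\le C(\delta+MK^{-s})$ for absorbing boundary data. The medium affects how far beyond $K$ one can resolve the source. Under \eqref{structure} the resolution reaches $\Lambda_1$, which is the exact order for a homogeneous medium, and trapping causes no loss. In general anisotropic media the power of $\cE$ drops from $1$ to $1/2$. The quasimodes responsible for this contrast with the scalar case, where Burq \cite{B} proved that the cutoff resolvent grows at most like $e^{C\omega}$.

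Three questions remain open. For general media and fixed $K$, the scales $(\cE/\ln\cE)^{1/2}$ in Theorem \ref{thm2} and $\cE^{1/2}\ln^5\cE$ in Theorem \ref{thm4} differ by a power of $\ln\cE$, and we do not know the correct one. We have not determined for which nonconvex domains Theorem \ref{thm3}(c) holds. Finally, the proof of Theorem \ref{thm1} avoids the lateral Cauchy problem for the time-dependent anisotropic Maxwell system, which was raised in \cite{IW}. It does not decide whether that problem has a unique solution on a finite time interval.

\end{document}
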